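\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
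\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[De Leeuw restriction beyond almost invariance]{De Leeuw restriction \\ beyond almost invariant neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a closed subgroup of a second countable locally compact group $G$. We show that continuous symbols of $L_p$-bounded Fourier multipliers on the group von Neumann algebra of $G$ restrict to $H$, with no increase in norm, whenever $G/H$ carries almost $H$-invariant probability densities near its base point. This removes two of the three hypotheses in the restriction theorem of Caspers, Parcet, Perrin and Ricard and weakens the third. It covers all amenable subgroups and all normal subgroups, unimodular or not. We then show that almost invariance is not necessary. Restriction holds for Levi subgroups of reductive groups over local fields of characteristic zero, and hence for $\SL_n(\R) \subset \SL_N(\R)$. It fails for $\SL_2(\C) \subset \C^2 \rtimes \SL_2(\C)$, and no condition on the action of $H$ on $G/H$ can characterize it.
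\end{abstract}

\maketitle

\section*{\bf Introduction}

De Leeuw \cite{dL} showed that a bounded continuous symbol which defines an $L_p$-bounded Fourier multiplier on $\R^n$ still does so after restriction to a closed subgroup, and that the norm does not increase. Saeki \cite{Sa} extended this to locally compact abelian groups. The question makes sense for any locally compact group $G$ placed on the frequency side. Let $\lambda$ be its left regular representation, $\cL G$ its group von Neumann algebra and $L_p(\widehat{G})$ the associated noncommutative $L_p$ space. A symbol $m: G \to \C$ determines the Fourier multiplier $T_m: \lambda(g) \mapsto m(g)\lambda(g)$. We say that a pair $H \subset G$ has the \emph{restriction property} when
\begin{equation} \tag{R} \label{R}
\big\| T_{m|_H}: L_p(\widehat{H}) \to L_p(\widehat{H}) \big\| \le \big\| T_m: L_p(\widehat{G}) \to L_p(\widehat{G}) \big\|
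\end{equation}
for every $1<p<\infty$ and every bounded continuous $m$. All groups below are second countable and all subgroups are closed. We omit $p=1,\infty$, where \eqref{R} always holds by Herz's theorem \cite{He}.

Caspers, Parcet, Perrin and Ricard \cite[Theorem A]{CPPR} proved \eqref{R} under three assumptions:
\begin{itemize}
\item $H \in \mathrm{ADS}$: it contains lattices with fundamental domains shrinking to $e$.
\item The modular functions of $G$ and $H$ agree on $H$.
\item $G \in [\mathrm{SAIN}]_H$: for each finite $F \subset H$ there is a basis $(V_j)$ of symmetric neighborhoods of $e$ in $G$ with $|s^{-1}V_js \,\triangle\, V_j|/|V_j| \to 0$ for $s \in F$.
\end{itemize}
The first one already fails for $\mathrm{SO}(3)$. It also forces $H$ to be unimodular, and they left open whether unimodularity is essential. For discrete subgroups, the last assumption was quantified in \cite{CJKM} and further studied in \cite{JO}. This gives \eqref{R} up to a constant which depends on the support of the symbol. For completely bounded norms, \eqref{R} is known when $H$ is amenable, by transference between Fourier and Schur multipliers \cite{NR,CS}; see \cite{CPPR,Vos}. That argument does not apply to multipliers which are merely bounded. Nor does it extend to nonamenable groups: Gonz\'alez-P\'erez, Parcet, P\'erez Garc\'ia and Wang \cite{GPPW} have recently disproved transference for free groups and $\mathrm{PSL}_2(\R)$, and they suggest that restriction should fail for some pairs too.

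Our first result drops the first two assumptions and asks for almost invariance only in the directions transverse to $H$. Let $o$ be the base point of $G/H$. We call $H$ \emph{transversally amenable} in $G$ if, for every finite $F \subset H$, every neighborhood $U$ of $o$ and every $\eps>0$, there is a probability measure $\nu$ concentrated on $U$ and absolutely continuous with respect to the quasi-invariant measure class, such that
$$\|s_*\nu - \nu\| < \eps \quad \mbox{for all} \quad s \in F.$$

\begin{Main} \label{A}
If $H$ is transversally amenable in $G$, then \eqref{R} holds, and so does its completely bounded version. This applies in each of the following cases:
\begin{itemize}
\item[i)] $G \in [\mathrm{SAIN}]_H$.
\item[ii)] $H$ is amenable.
\item[iii)] $H$ is normal or open.
\item[iv)] $G$ is a real Lie group and the image of $H$ in $\mathrm{GL}(\fg/\fh)$ has amenable closure.
\end{itemize}
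\end{Main}

Thus unimodularity is not essential, and de Leeuw's theorem holds for all closed subgroups of amenable groups. One might now expect transversal amenability to be necessary. It is not, and restriction holds for large classical families of pairs which do not satisfy it.

\begin{Main} \label{B}
Let $\mathbf{G}$ be a connected reductive group over a local field $\K$ of characteristic zero. Let $\mathbf{S} \subset \mathbf{G}$ be a torus defined over $\K$, split if $\K$ is nonarchimedean, and let $H$ be its centralizer in $G = \mathbf{G}(\K)$. Then \eqref{R} holds. If $\mathbf{S}$ is not central, the left hand side may be replaced by the completely bounded norm.
\end{Main}

This includes the Levi factors of all parabolic subgroups. Passing to normal subgroups with Theorem \ref{A}, we obtain the restriction property for
$$\SL_n(\K) \subset \SL_N(\K), \qquad \mathrm{Sp}_{2n}(\K) \subset \mathrm{Sp}_{2N}(\K),$$
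$$\mathrm{SU}(n,1) \subset \mathrm{SU}(N,1), \qquad \mathrm{SO}(n,1) \subset \mathrm{SO}(n+2,1).$$
Theorem \ref{B} is a case of Theorem \ref{coadjoint} on coadjoint stabilizers in arbitrary Lie groups. What replaces almost invariance there is a symplectic form on $\fg/\fh$ which comes from the Lie bracket. Our third result shows that some hypothesis is needed even for connected groups, and that the right one cannot be read from the homogeneous space. Let $\mathrm{Heis}$ be the Heisenberg group of complex dimension three and $Z$ its center, and write $\|s\|$ for the Hilbert--Schmidt norm of a matrix.

\begin{Main} \label{C}
Let $H = \SL_2(\C)$.
\begin{itemize}
\item[i)] The symbol $m(v,s) = \|s\|^{2i}$ on $\C^2 \rtimes H$ defines an $L_p$-bounded multiplier for every $1<p<\infty$. Its restriction to $H$ does so only for $p=2$.
\item[ii)] The restriction property holds for $H \times Z$ in $\mathrm{Heis} \rtimes H$ and fails for $H \times Z$ in $(\C^2 \rtimes H) \times Z$, although the two quotients are isomorphic $(H \times Z)$-spaces.
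\end{itemize}
\end{Main}

The positive results come from a single criterion, which involves neither $p$ nor any lattice. Recall that $L_2(G)$ is an $\cL G$-bimodule. We write $\xi_j \approx \eta_j$ when $\|\xi_j - \eta_j\| \to 0$ in Hilbert space.

\begin{Main} \label{D}
Assume that there are uniformly bounded linear maps $R_j: L_2(H) \to L_2(G)$ such that, for all $\xi \in L_2(H)$:
\begin{itemize}
\item[i)] $\|R_j\xi\|_2 \to \|\xi\|_2$.
\item[ii)] $T_f R_j\xi \approx R_j T_{f|_H}\xi$ for $f \in \mathcal{C}_b(G)$, where $T_f$ is pointwise multiplication by $f$.
\item[iii)] Each $a \in \cL H$ has a \emph{lift}: a bounded sequence $(a_j)$ in $\cL G$, independent of $\xi$, with
$$a_j R_j\xi \approx R_j(a\xi) \quad \mbox{and} \quad (R_j\xi)a_j \approx R_j(\xi a),$$
and likewise for $a_j^*$ and $a^*$.
\end{itemize}
Then \eqref{R} holds.
\end{Main}

As in \cite{CPPR}, we test $T_m$ on fractional powers of vectors in $L_2$, and the difficulty is to locate the frequencies of such powers. In \cite{CPPR} this is done with estimates for almost multiplicative maps. They apply to vectors concentrated near one point, which is why lattices are needed there. We use instead the resolvent of a relative modular operator, in the spirit of Petz's work on sufficiency \cite{Pe}. For Theorem \ref{A}, the lift of $\lambda_H(s)$ is $\lambda_G(s)$. For Theorem \ref{B}, this operator has to be corrected by a Weil representation which lives asymptotically at the frequency $e$.

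We do not obtain a description of all pairs with the restriction property. In particular, we do not know whether the condition in Theorem \ref{D} is necessary, nor whether \eqref{R} holds for $\mathrm{SO}(n,1) \subset \mathrm{SO}(n+1,1)$ when $n \ge 2$.

\section{\bf Group algebras}

Let $G$ be a locally compact group with left Haar measure and modular function $\Delta$. We allow matrix coefficients, and let $\M = \Mat_n \otimes \cL G$ act on $L_2(G;\C^n)$. As in \cite{CPPR}, we use the Connes--Hilsum spaces $L_p(\M)$, see \cite{Hi,Te1}. Their elements are closed operators on $L_2(G;\C^n)$, and sums and products are understood as closures. We write $\tr$ for the canonical functional on $L_1(\M)$. The density of the Plancherel weight is the operator of multiplication by $\Delta$, so conjugation by $\Delta^{it}$ preserves $\M$.

If $h \in L_2(\M)$, then $|h|^\theta \in L_{2/\theta}(\M)$ and $|h|^{it}\Delta^{-it/2} \in \M$, where powers are taken to vanish on the kernel. A self-adjoint $h \in L_2(\M)$ can be made injective by adding an arbitrarily small positive element of $L_2(\M)$ supported on its kernel. For self-adjoint $h$ we put $h^{[\alpha]} = \sgn(h)|h|^\alpha$.

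Given $\xi \in L_2(G;S_2^n)$, the operator $\lambda(\xi)\Delta^{1/2}$ has the integral kernel
\begin{equation} \label{kernel}
(g,g') \mapsto \xi(gg'^{-1})\Delta(g')^{-1/2}.
\end{equation}
By the Plancherel theorem of \cite{Te2}, this defines a unitary from $L_2(G;S_2^n)$ onto $L_2(\M)$. We identify these two spaces. Then
\begin{equation} \label{bimodule}
\begin{gathered}
(\lambda(t)\xi)(g) = \xi(t^{-1}g), \qquad (\xi\lambda(t))(g) = \Delta(t)^{-1/2}\xi(gt^{-1}), \\
\xi^*(g) = \Delta(g)^{-1/2}\xi(g^{-1})^*.
\end{gathered}
\end{equation}
For $2 \le p<\infty$, the operators $\lambda(f)\Delta^{1/p}$ with $f \in \mathcal{C}_c(G;\Mat_n)$ are dense in $L_p(\M)$, and their norm is $O(\|f\|_{p'})$ by the Hausdorff--Young inequality \cite{Te2}. On them we set
$$T_m\big(\lambda(f)\Delta^{1/p}\big) = \lambda(mf)\Delta^{1/p}.$$
For $p<2$, $T_m$ is the adjoint of the multiplier on $L_{p'}(\M)$ with symbol $m(g^{-1})$. The completely bounded norm is the supremum of the norms over $n$. To deal with complex powers, we also set $T_m(x\Delta^{it}) = T_m(x)\Delta^{it}$.

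\begin{lemma} \label{ineq}
Let $0<\theta<1$ and $p = 2/\theta$.
\begin{itemize}
\item[i)] If $h \in L_2(\M)$ and $b \in \M$ is a contraction, then $\| |h|^\theta b \|_p \le \|hb\|_2^\theta$.
\item[ii)] If $h, \kappa \in L_2(\M)$ are positive, there is a projection $b \in \M$ with
$$\|\kappa(1-b)\|_2^2 + \|hb\|_2^2 \le \|\kappa^\theta h^{1-\theta}\|_2^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
For i), take $L_{1/\theta}$ norms in Hansen's inequality $b^*|h|^{2\theta}b \le (b^*|h|^2b)^\theta$, see \cite{Ha}. Assertion ii) is Ogata's inequality \cite{Og}
$$\tr(\kappa^2) - \tr\big((\kappa^2-h^2)_+\big) \le \tr(\kappa^{2\theta}h^{2-2\theta}),$$
with $b$ the support of $(\kappa^2-h^2)_+$.
\end{proof}

The Fourier algebra $A(G)$ consists of the coefficients $\langle \lambda(\cdot)\varphi,\psi \rangle$ with $\varphi,\psi \in L_2(G)$.

\begin{lemma} \label{analytic}
Let $\zeta \in A(G)$. For $2 \le p<\infty$, $T_\zeta$ is bounded on $L_p(\M)$ with norm at most $C_p\|\zeta\|_{A(G)}$. Moreover, for $h,k \in L_2(\M)$ and $a,b,c \in \M$, the function
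$$z \mapsto \tr\big( T_\zeta(a|h|^z)\, b\, |k|^{2-z} c \big)$$
is holomorphic for $0<\re z<1$ and continuous for $0 < \re z \le 1$.
\end{lemma}

\begin{proof}
We pass to Haagerup's $L_p$ spaces by the isomorphism of \cite[Chapter IV]{Te1}, which respects products and powers. They consist of measurable operators over the crossed product $(\mathcal{R},\tau)$ of $\M$ by the modular group. By polarization we may assume that $\zeta$ is positive definite with $\zeta(e)=1$. Then $T_\zeta$ is normal, unital and completely positive on $\M$. It preserves the Plancherel weight and commutes with its modular group. By \cite[Section 4]{HJX} it extends to a normal unital completely positive map on $\mathcal{R}$. This extension is a bimodule map over the functions of the density $\Delta$, commutes with the dual action and does not increase $\tau$. In particular, it is bounded on $L_1(\mathcal{R}) + \mathcal{R}$.

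An element $x \in L_p(\M)$ has singular numbers $\|x\|_p \, t^{-1/p}$. Hence $L_p(\M)$ is isomorphic to a subspace of $L_1(\mathcal{R})+\mathcal{R}$ for $1<p<\infty$, and the extension preserves this subspace. Cutting by spectral projections of $\Delta$, we see that it sends $\lambda(f)\Delta^{1/p}$ to $\lambda(\zeta f)\Delta^{1/p}$. This proves the first assertion. The formula for the singular numbers also shows that $|h|^z$ and $|k|^{2-z}$ are holomorphic on $0<\re z<2$ with values in $L_1(\mathcal{R})+\mathcal{R}$. Therefore $T_\zeta(a|h|^z)b|k|^{2-z}c$ is complex differentiable for the measure topology. It takes values in $L_1(\M)$, where this topology is the norm topology.
\end{proof}

\section{\bf Quotients of self-adjoint operators}

Here we express $T_\zeta(a|h|^\theta)$ through the functional calculus of one operator on a Hilbert space. Let $\pi$ be a finite or countable multiple of $\lambda$, acting on $\mathcal{K}$. On the space $\mathcal{K} \otimes L_2(\M) = L_2(G;\mathcal{K} \otimes S_2^n)$ define
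$$(W\Xi)(g) = (\pi(g) \otimes 1)\Xi(g) \quad \mbox{and} \quad \delta(a) = W(1 \otimes a)W^* \quad \mbox{for } a \in \M.$$
Thus $\delta(\lambda(t)) = \pi(t) \otimes \lambda(t)$. We let $\M$ act on the right through the second factor.

\begin{proposition} \label{quotient}
Let $h,k \in L_2(\M)$ be self-adjoint, with $k$ injective. There is a self-adjoint operator $Q = Q(h,k)$ on $\mathcal{K} \otimes L_2(\M)$ with the following properties, where $a,b \in \M$ and $\varphi,\psi \in \mathcal{K}$.
\begin{itemize}
\item[i)] The vector $\delta(a)(\varphi \otimes bk)$ lies in the domain of $Q$, and
$$Q\big(\delta(a)(\varphi \otimes bk)\big) = \big(W(\varphi \otimes ha)\big)b.$$
\item[ii)] If $h$ and $k$ are positive and injective, then $Q$ is positive and the vectors in \emph{i)} span a core for $Q$.
\item[iii)] If $0<\theta<1$ and $\zeta = \langle \pi(\cdot)\varphi,\psi \rangle$, then
$$(\psi^* \otimes 1)\, \delta(a) |Q|^\theta (\varphi \otimes bk) = T_\zeta(a|h|^\theta)\, b\, k^{[1-\theta]}.$$
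\end{itemize}
\end{proposition}

\begin{proof}
By linearity and continuity in $\varphi$ and $\psi$, we may assume that $\pi = \lambda$ and $\varphi,\psi \in \mathcal{C}_c(G)$. We view these functions as multiplication operators. By \eqref{kernel}, the operator $\varphi\xi$ extends to a Hilbert--Schmidt operator of norm $\|\varphi\|_2\|\xi\|_2$, and $\varphi \otimes \xi \mapsto \varphi\xi$ defines a unitary from $L_2(G) \otimes L_2(\M)$ onto $S_2(L_2(G;\C^n))$. Comparing kernels, we find that $W(\varphi \otimes \xi)$ corresponds to $\xi\varphi$. The action $\delta$ and the right action of $\M$ correspond to left and right multiplication.

On $S_2(L_2(G;\C^n))$, left multiplication by $h$ and right multiplication by $k^{-1}$ are strongly commuting self-adjoint operators. Let $Q$ be their product, defined by the joint functional calculus. Formally, $QX = hXk^{-1}$.

To prove i), put $X = a\varphi b$. The two vectors in the statement are Hilbert--Schmidt operators $v$ and $w$ such that $v$ extends $Xk$ and $w^*$ extends $X^*h$. If $E_l = 1_{[0,l]}(|h|)$ and $F_l = 1_{[1/l,l]}(|k|)$, then
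$$(E_lh)\, v F_l = (E_lh) X (kF_l) = E_l w \,(kF_l).$$
Thus $Q(E_lvF_l) = E_lwF_l$, and i) follows as $l \to \infty$.

Under the assumptions of ii), $Q$ is positive and injective. The span $\mathcal{D}$ of the vectors $a\varphi bk$ is dense, since $\M k$ is dense in $L_2(\M)$. As $\Delta$ commutes with $\varphi$,
$$Q^{it}(a\varphi bk) = \big(h^{it}a\Delta^{-it/2}\big)\, \varphi\, \big(\Delta^{it/2}bk^{-it}\big)\, k \in \mathcal{D}.$$
Let $E$ be the spectral measure of $Q$, and let $\Xi$ be orthogonal to $\mathcal{D}$ for the graph inner product. For $v \in \mathcal{D}$, the finite measure $(1+r^2)\,d\langle E(r)v,\Xi \rangle$ on $(0,\infty)$ annihilates all the functions $r^{it}$, so it vanishes. Hence $\langle v,\Xi \rangle = 0$, and so $\Xi=0$.

For iii), fix $c \in \M$ and consider
$$\Phi(z) = \big\langle \delta(a)|Q|^z(\varphi \otimes bk), \psi \otimes ck \big\rangle, \qquad \Psi(z) = \tr\big(T_\zeta(a|h|^z)b|k|^{2-z}c^*\big).$$
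By i) and Lemma \ref{analytic}, both are holomorphic on $0<\re z<1$ and continuous up to the line $\re z = 1$. Given $t \in \R$, the operators
$$\xi = a|h|^{1+it}\Delta^{-it/2} \quad \mbox{and} \quad \eta = c|k|^{1+it}b^*\Delta^{-it/2}$$
belong to $L_2(\M)$. By i) we have $|Q|^{1+it}(\varphi bk) = |h|^{1+it}\varphi b \sgn(k)|k|^{-it}$. Since $\Delta$ commutes with $\varphi$ and $\psi$, it follows that
\begin{align*}
\Phi(1+it) &= \big\langle a|h|^{1+it}\varphi, \psi c|k|^{1+it}b^* \big\rangle_{S_2} = \langle \xi\varphi, \psi\eta \rangle_{S_2} \\
&= \big\langle W(\varphi \otimes \xi), \psi \otimes \eta \big\rangle = \tr\big(T_\zeta(\xi)\eta^*\big) = \Psi(1+it).
\end{align*}
Therefore $\Phi = \Psi$. The value $z=\theta$ gives iii), because the vectors $ck$ are dense.
\end{proof}

\begin{corollary} \label{tail}
Let $h \in L_2(\M)$ be self-adjoint, $0<\theta<1$ and $p = 2/\theta$. If $a,b \in \M$ are contractions and $\zeta = \langle \pi(\cdot)\varphi,\psi \rangle$, then
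$$\big\| T_\zeta(a|h|^\theta)b \big\|_p \le \|\psi\| \, \|\varphi\|^{1-\theta} \big\| \big(W(\varphi \otimes h)\big)b \big\|^\theta.$$
\end{corollary}

\begin{proof}
Let $k$ be positive and injective with $\|k\|_2 \le 1$, and put $v = \varphi \otimes bk$. By Proposition \ref{quotient} and the inequality $\| |Q|^\theta v\| \le \|v\|^{1-\theta}\|Qv\|^\theta$, the right hand side dominates $\|T_\zeta(a|h|^\theta)bk^{1-\theta}\|_2$. The supremum over $k$ is the left hand side.
\end{proof}

\section{\bf Asymptotic embeddings}

We prove Theorem \ref{D} with matrix coefficients. Let $\N = \Mat_n \otimes \cL H$ and $\M = \Mat_{n'} \otimes \cL G$. An \emph{asymptotic embedding} of $\N$ in $\M$ is a uniformly bounded sequence of maps $R_j: L_2(\N) \to L_2(\M)$ which satisfies i)--iii) in Theorem \ref{D}, with $\N$ and $\M$ in place of $\cL H$ and $\cL G$. We will show that its existence implies
\begin{equation} \label{matrixR}
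\big\| T_{m|_H}: L_p(\N) \to L_p(\N) \big\| \le \big\| T_m: L_p(\M) \to L_p(\M) \big\|.
\end{equation}
The first lemma allows us to check iii) on generators.

\begin{lemma} \label{lifts}
Let $\mathcal{P}$ be a von Neumann algebra with separable predual, and let $R_j: L_2(\mathcal{P}) \to L_2(\M)$ be uniformly bounded. The elements $a \in \mathcal{P}$ which have a lift form a von Neumann subalgebra, and lifts can be chosen with $\|a_j\| \le \|a\|$.
\end{lemma}

\begin{proof}
These elements form a unital $*$-algebra. If $(a_j)$ lifts $a \neq 0$ and $f$ is continuous, then $f(a_j^*a_j)$ lifts $f(a^*a)$ by polynomial approximation. Taking $f(r) = \min(1,\|a\|r^{-1/2})$, we get a lift $a_jf(a_j^*a_j)$ of $a$ which is bounded by $\|a\|$. If $a$ lies in the weak closure of the algebra, Kaplansky's theorem gives elements $a^{(l)}$ of the algebra which converge $*$-strongly to $a$, with $\|a^{(l)}\| \le \|a\|$. Choose lifts $(a^{(l)}_j)_j$ bounded by $\|a\|$. As $L_2(\mathcal{P})$ is separable, $a_j^{(l(j))}$ lifts $a$ when $l(j) \to \infty$ slowly enough.
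\end{proof}

\begin{lemma} \label{symmetric}
If there is an asymptotic embedding of $\N$ in $\M$, there is one which satisfies $R_j(\xi^*) = (R_j\xi)^*$.
\end{lemma}

\begin{proof}
The maps $R_j'\xi = (R_j(\xi^*))^*$ form an asymptotic embedding with the same lifts. Along a subsequence, $R_j^*R_j'$ converges weakly to an operator on $L_2(\N)$. By ii) and iii), this operator commutes with multiplication by the functions $f|_H$ and with the left and right actions of $\N$. Together these act irreducibly, so the limit is a scalar $c$. Multiplying $R_j$ by a constant of modulus one, we may assume that $c \ge 0$. Then $(R_j+R_j')/\sqrt{2+2c}$ has all the required properties.
\end{proof}

Fix such an embedding. We take $\pi = \lambda_G$ on $\mathcal{K} = L_2(G)$. Its restriction to $H$ is a multiple of $\lambda_H$, so the previous section also provides $W_H$ and $\delta_H$ on $\mathcal{K} \otimes L_2(\N)$. Put $\bR_j = 1 \otimes R_j$.

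\begin{lemma} \label{intertwine}
If $\Xi \in \mathcal{K} \otimes L_2(\N)$ and $(a_j)$ lifts $a \in \N$, then
$$W\bR_j\Xi \approx \bR_jW_H\Xi, \qquad \delta(a_j)\bR_j\Xi \approx \bR_j\delta_H(a)\Xi, \qquad (\bR_j\Xi)a_j \approx \bR_j(\Xi a).$$
\end{lemma}

\begin{proof}
It suffices to take $\Xi = \varphi \otimes \xi$. Let $(e_l)$ be an orthonormal basis of $\mathcal{K}$ and put $\zeta_l = \langle \pi(\cdot)\varphi,e_l \rangle$. The coordinates of the two sides of the first relation are $T_{\zeta_l}R_j\xi$ and $R_jT_{\zeta_l|_H}\xi$. For each $l$ they are asymptotically equal, with norm tending to $\|T_{\zeta_l|_H}\xi\|_2$. The norms of both sides tend to $\|\varphi\|\|\xi\|_2 = (\sum_l\|T_{\zeta_l|_H}\xi\|_2^2)^{1/2}$, so the tails in $l$ are small uniformly for large $j$. This proves the first relation. It implies the same one for $W^*$ and $W_H^*$, and the other two then follow from iii).
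\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{D}]
We prove \eqref{matrixR}. The case $p=2$ is clear because $m$ is continuous, so by duality we may assume that $2<p<\infty$. Put $\theta = 2/p$ and let $C$ be the right hand side of \eqref{matrixR}, assumed finite.

We first regularize $m$. The multiplier with symbol $m(t^{-1}\,\cdot)$ is $x \mapsto \lambda(t)T_m(\lambda(t)^*x)$. Hence $w*m$ has multiplier norm at most $C$ for each probability density $w \in \mathcal{C}_c(G)$. As the support of $w$ shrinks to $e$, these symbols converge to $m$ locally uniformly. By the Hausdorff--Young inequality on $H$, it suffices to treat them. On any compact set, $w*m$ agrees with a convolution of two compactly supported bounded functions. We may therefore assume that
\begin{equation} \label{local}
m\zeta \in A(G) \quad \mbox{for all} \quad \zeta \in A(G) \cap \mathcal{C}_c(G).
\end{equation}

Fix $x = \lambda(f)\Delta_H^{1/p}$ with $f \in \mathcal{C}_c(H;\Mat_n)$, a unit vector $y \in L_{p'}(\N)$ and $\eps>0$. Take polar decompositions and add small positive elements on the kernels. This gives
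$$x = uh^\theta \quad \mbox{and} \quad y = k^{2-\theta}v,$$
with $u,v \in \N$ partial isometries and $h,k \in L_2(\N)$ positive and injective, such that $\|h\|_2^\theta \le \|x\|_p+\eps$ and $\|k\|_2^{2-\theta} \le 1+\eps$. Let $(u_j)$ and $(v_j)$ be contractive lifts of $u$ and $v$. By Lemma \ref{symmetric} there are injective self-adjoint elements $h_j \approx R_jh$ and $k_j \approx R_jk$ in $L_2(\M)$. Set
$$x_j = u_j|h_j|^\theta \quad \mbox{and} \quad y_j = |k_j|^{2-\theta}v_j.$$
By condition i),
\begin{equation} \label{norms}
\limsup_j \|x_j\|_p\|y_j\|_{p'} \le (\|x\|_p+\eps)(1+\eps).
\end{equation}
The rest of the argument rests on two claims.

\smallskip
\noindent {\bf Claim A.} For every $\zeta \in A(G)$,
$$T_\zeta(x_j)\,k_j^{[1-\theta]} \approx R_j\big(T_{\zeta|_H}(x)\,k^{1-\theta}\big).$$
The same holds with $(h,h_j)$ in place of $(k,k_j)$.

\smallskip
\noindent {\bf Claim B.} If $\zeta \in A(G)$ and $T_{\zeta|_H}(x) = x$, then $\|x_j - T_\zeta x_j\|_p \to 0$.

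\smallskip
Assume them for the moment. Choose $\zeta \in A(G) \cap \mathcal{C}_c(G)$ equal to $1$ on the support of $f$. By \eqref{local}, Claim A applies to $m\zeta$. Taking inner products with $v_j^*k_j \approx R_j(v^*k)$, and then using Claim B, we get
$$\tr\big(T_{m|_H}(x)y\big) = \lim_j \tr\big(T_m(T_\zeta x_j)y_j\big) = \lim_j \tr\big(T_m(x_j)y_j\big).$$
By \eqref{norms}, the modulus of this number is at most $C(\|x\|_p+\eps)(1+\eps)$. This proves \eqref{matrixR}.

\smallskip
\noindent {\bf Proof of Claim A.} Let $Q = Q(h,k)$ and $Q_j = Q(h_j,k_j)$ be given by Proposition \ref{quotient} for $H$ and $G$ respectively. Take $a,b \in \N$ with lifts $(a_j)$ and $(b_j)$, and put
$$\Xi = \delta_H(a)(\varphi \otimes bk), \qquad \Xi_j = \delta(a_j)(\varphi \otimes b_jk_j).$$
Proposition \ref{quotient} i) and Lemma \ref{intertwine} give
\begin{equation} \label{graph}
\Xi_j \approx \bR_j\Xi \quad \mbox{and} \quad Q_j\Xi_j \approx \bR_jQ\Xi.
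\end{equation}
Thus $(Q_j \pm i)^{-1}\bR_j(Q \pm i)\Xi \approx \bR_j\Xi$. By Proposition \ref{quotient} ii), the vectors $(Q \pm i)\Xi$ span a dense subspace for either sign. It follows that
\begin{equation} \label{calculus}
F(Q_j)\bR_j - \bR_jF(Q) \to 0 \quad \mbox{strongly}
\end{equation}
when $F(r) = (r \pm i)^{-1}$. The functions satisfying \eqref{calculus} form a closed subalgebra of $\mathcal{C}_0(\R)$, so by Stone--Weierstrass it holds on all of $\mathcal{C}_0(\R)$. Since $\theta<1$, we may take $F(r) = |r|^\theta/(r+i)$. Together with \eqref{graph} for $a=b=1$, this gives $|Q_j|^\theta(\varphi \otimes k_j) \approx \bR_jQ^\theta(\varphi \otimes k)$. Lemma \ref{intertwine} then yields
$$\delta(u_j)|Q_j|^\theta(\varphi \otimes k_j) \approx \bR_j\,\delta_H(u)Q^\theta(\varphi \otimes k).$$
Write $\zeta = \langle \pi(\cdot)\varphi,\psi \rangle$ and apply $\psi^* \otimes 1$ to both sides. The claim follows from Proposition \ref{quotient} iii). The argument is the same for $(h,h_j)$.

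\smallskip
\noindent {\bf Proof of Claim B.} Put $z_j = x_j - T_\zeta x_j$. We have
$$x_jh_j^{[1-\theta]} = u_jh_j \approx R_j(uh) = R_j(xh^{1-\theta}).$$
Comparing with Claim A, we obtain $\|z_j|h_j|^{1-\theta}\|_2 \to 0$. Apply Lemma \ref{ineq} ii) to $|h_j|$ and $\kappa_j = |z_j|^{1/\theta}$. It gives projections $b_j \in \M$ with
$$\|\kappa_j(1-b_j)\|_2 \to 0 \quad \mbox{and} \quad \|h_jb_j\|_2 \to 0.$$
By Lemma \ref{ineq} i), both $z_j(1-b_j)$ and $x_jb_j$ tend to $0$ in $L_p(\M)$. It remains to consider $T_\zeta(x_j)b_j$. For $a \in \N$ we have $R_j(ah)b_j \approx a_jh_jb_j \approx 0$. As $\N h$ is dense in $L_2(\N)$, it follows that $(\bR_j\Xi)b_j \to 0$ for every $\Xi \in \mathcal{K} \otimes L_2(\N)$. Writing again $\zeta = \langle \pi(\cdot)\varphi,\psi \rangle$, we deduce from Lemma \ref{intertwine} that
$$\big(W(\varphi \otimes h_j)\big)b_j \approx \big(\bR_jW_H(\varphi \otimes h)\big)b_j \approx 0.$$
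Corollary \ref{tail} now shows that $\|T_\zeta(x_j)b_j\|_p \to 0$.
\end{proof}

\section{\bf Transversally amenable subgroups}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $q: G \to G/H$ be the quotient map. We need a Borel section $\sigma$ of $q$ with $\sigma(o)=e$ which is continuous at $o$. To get one, take a decreasing basis $(U_l)$ of compact neighborhoods of $e$, and choose $\sigma$ with values in $U_l$ on $q(U_l) \setminus q(U_{l+1})$. By \cite[Section 2.6]{Fo}, there are a continuous function $\rho>0$ on $G$ and a quasi-invariant measure $dx$ on $G/H$ such that
$$\rho(gs) = \frac{\Delta_H(s)}{\Delta_G(s)}\rho(g) \quad (s \in H), \qquad \int_G f\rho \, dg = \int_{G/H}\int_H f(\sigma(x)s)\,ds\,dx.$$
We identify $L_2(G)$ with $L_2(G/H;L_2(H))$ by sending $\xi$ to the function $F$ given by $F(x)(s) = (\rho^{-1/2}\xi)(\sigma(x)s)$. For $t \in H$, the formulas \eqref{bimodule} become
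$$(F\lambda_G(t))(x) = F(x)\lambda_H(t), \qquad (\lambda_G(t)F)(x) = r_t(x)^{1/2}\lambda_H(c_t(x))F(t^{-1}x).$$
Here $r_t$ is the density of $t_*dx$ with respect to $dx$, and $c_t(x) = \sigma(x)^{-1}t\sigma(t^{-1}x)$. Note that $c_t(x) \to t$ as $x \to o$.

Let $H_0$ be a countable dense subgroup of $H$. By hypothesis there are probability densities $w_j$ on $G/H$, with supports shrinking to $o$, such that
$$\big\| r_t\,w_j(t^{-1}\,\cdot) - w_j \big\|_1 \to 0 \quad \mbox{for} \quad t \in H_0.$$
Define isometries by $(R_j\xi)(x) = w_j(x)^{1/2}\xi$. Condition ii) in Theorem \ref{D} follows from dominated convergence, since $f(\sigma(x)s) \to f(s)$ as $x \to o$. The maps $R_j$ commute with right translations by $H$. For $t \in H_0$, the inequality $|\sqrt{\alpha}-\sqrt{\beta}|^2 \le |\alpha-\beta|$ gives
$$\big\| \lambda_G(t)R_j\xi - R_j\lambda_H(t)\xi \big\|_2 \le o(1) + \sup_{x \in t\,\mathrm{supp}\,w_j} \big\| \lambda_H(c_t(x))\xi - \lambda_H(t)\xi \big\|_2 \to 0.$$
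So the constant sequence $\lambda_G(t)$ lifts $\lambda_H(t)$, and Lemma \ref{lifts} gives condition iii). This proves \eqref{R}. The maps $\mathrm{id} \otimes R_j$ form an asymptotic embedding of $\Mat_n \otimes \cL H$ in $\Mat_n \otimes \cL G$, so \eqref{matrixR} gives the completely bounded version.

It remains to check the four cases. Fix $F$, $U$ and $\eps$ as in the definition.

i) The map $q$ intertwines conjugation by $H$ with its action on $G/H$. Take for $\nu$ the image under $q$ of the normalized Haar measure of $V_j$, with $j$ large.

ii) We average, as in \cite{CPPR} for discrete subgroups. Reiter's condition gives a probability density $w \in \mathcal{C}_c(H)$ with $\|w(s^{-1}\,\cdot)-w\|_1<\eps$ for $s \in F$. Since $H$ fixes $o$, there is a neighborhood $U_0$ of $o$ with $(\mathrm{supp}\,w)U_0 \subset U$. Take $\nu = \int_H w(t)\,t_*\nu_0\,dt$, where $\nu_0$ is any absolutely continuous probability measure on $U_0$.

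iii) A normal subgroup acts trivially on $G/H$. If $H$ is open, take $\nu = \delta_o$.

iv) The same averaging, over the closure of the image of $H$, gives a continuous compactly supported probability density on $\fg/\fh$ which is $\eps/2$-invariant under $\Ad_s$ for $s \in F$. In a chart of $G/H$ at $o$, the maps $v \mapsto r^{-1}s(rv)$ converge locally in $\mathcal{C}^1$ to $\Ad_s$ as $r \to 0$. Hence the image of this density under $v \mapsto rv$ works for small $r$.
\end{proof}

\section{\bf Coadjoint stabilizers}

Let $\K$ be $\R$ or a nonarchimedean local field of characteristic zero. Fix a nontrivial additive character $\ee$ of $\K$, with $\ee(r) = e^{ir}$ in the real case. Let $G$ be a Lie group over $\K$ and $\ell \in \fg^*$. Let $H$ be a closed Lie subgroup which fixes $\ell$ and has Lie algebra
$$\fh = \big\{ X \in \fg : \ell([X,\fg]) = 0 \big\}.$$
Then $H$ acts on $V = \fg/\fh$ and preserves the symplectic form $B(X,Y) = \ell([X,Y])$. The Schr\"odinger representation \cite{We} is an irreducible family of unitaries $U(v)$, $v \in V$, on a Hilbert space $\cS$, such that
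$$U(w)U(v) = \ee\big(\tfrac12 B(w,v)\big)U(w+v).$$
Up to a constant, the Weyl transform $f \mapsto U(f) = \int_V f(v)U(v)\,dv$ is a unitary from $L_2(V)$ onto $S_2(\cS)$.

\begin{theorem} \label{coadjoint}
Assume the following.
\begin{itemize}
\item[a)] There are nonzero $\eps_j \to 0$ in $\K$ and unitary characters $\chi_j$ of $H$ such that $\chi_j(\exp X) = \ee(\eps_j^{-2}\ell(X))$ for $X$ in a fixed neighborhood of $0$ in $\fh$.
\item[b)] There is a continuous unitary representation $\omega$ of $H$ on $\cS$ such that $\omega(s)U(v)\omega(s)^* = U(sv)$.
\end{itemize}
Then \eqref{R} holds. If $V \neq 0$, its left hand side may be replaced by the completely bounded norm.
\end{theorem}

These are integrality conditions of the usual kind in the orbit method. We also borrow from that method the scale used below, which is the square root of the inverse size of the orbit; compare \cite{NV}, and the Hecke algebra isomorphisms of \cite{HM} in the $p$-adic case.

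\begin{proof}
Identify $V$ with a linear complement $\fm$ of $\fh$, and let $d$ be its dimension. For a small relatively compact neighborhood $\fm_0$ of $0$ in $\fm$, the map $(X,s) \mapsto \exp(X)s$ is an open embedding of $\fm_0 \times H$ in $G$. The modular functions agree on $H$, because $H$ acts on $V$ with determinant one. So the Haar measure of $G$ reads $J(X)\,dX\,ds$, with $J$ continuous and bounded, and we normalize it by $J(0)=1$. Write $\eps = \eps_j$. For $F \in L_2(V \times H)$ define
$$(P_jF)(\exp(\eps v)s) = |\eps|^{-d/2}\,\ee\big(-\eps^{-1}\ell(v)\big)\,\overline{\chi_j(s)}\,F(v,s) \qquad (\eps v \in \fm_0),$$
and $P_jF = 0$ elsewhere. These maps are uniformly bounded, and $\|P_jF\|_2 \to \|F\|_2$. For $f \in \mathcal{C}_b(G)$ we have $T_fP_jF \approx P_j(f|_H F)$, where $f|_H$ acts in the second variable.

Let $Y$ range over a bounded subset of $\fg$, and let $\overline{Y}$ be its class in $V$. We can write $\exp(\eps Y) = \exp(\eps v)\exp(X)$ with $v = \overline{Y}+O(\eps)$ in $\fm$ and $X = O(\eps)$ in $\fh$. The Baker--Campbell--Hausdorff formula gives
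$$\eps Y = \eps v + X + \tfrac12[\eps v,X] + O(\eps^3).$$
Since $\ell([v,X])=0$, we get $\eps^{-1}\ell(v) + \eps^{-2}\ell(X) = \eps^{-1}\ell(Y) + O(\eps)$. By a), for $F \in \mathcal{C}_c(V \times H)$ we obtain
\begin{equation} \label{packet}
(P_jF)(\exp(\eps Y)s) = |\eps|^{-d/2}\Big( \ee\big(-\eps^{-1}\ell(Y)\big)\overline{\chi_j(s)}F(\overline{Y},s) + o(1) \Big),
\end{equation}
uniformly in $Y$ and $s$. We apply this to the following products, with $w \in \fm$ and $t \in H$:
\begin{align*}
\exp(-\eps w)\exp(\eps v)s &= \exp\big(\eps(v-w) - \tfrac12\eps^2[w,v] + O(\eps^3)\big)s, \\
t^{-1}\exp(\eps v)s &= \exp(\eps\Ad_{t^{-1}}v)\,t^{-1}s, \\
(\exp(\eps v)s)^{-1} &= \exp(-\eps\Ad_{s^{-1}}v)\,s^{-1}.
\end{align*}
In the coordinates $(v,s)$, all the functions involved are supported in a fixed compact set, so the uniform estimate \eqref{packet} gives convergence in $L_2(G)$. Using $\ell \circ \Ad_t = \ell$ and \eqref{bimodule}, we find
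\begin{equation} \label{limit}
\begin{aligned}
\ee\big(-\eps^{-1}\ell(w)\big)\lambda(\exp \eps w)P_jF &\approx P_j\Big[ \ee\big(\tfrac12B(w,v)\big)F(v-w,s) \Big], \\
\overline{\chi_j(t)}\,\lambda(t)P_jF &\approx P_j\big[ F(t^{-1}v,t^{-1}s) \big], \\
(P_jF)^* &\approx P_j\Big[ \Delta_H(s)^{-1/2}\,\overline{F(-s^{-1}v,s^{-1})} \Big].
\end{aligned}
\end{equation}
By density, these relations hold for all $F \in L_2(V \times H)$.

Let $\mathcal{P} = \mathcal{B}(\cS) \,\overline{\otimes}\, \cL H$, so that $L_2(\mathcal{P}) = L_2(H;S_2(\cS))$. With the right constant $c$,
$$(\Theta F)(s) = c\,U\big(F(\cdot,s)\big)\,\omega(s)$$
defines a unitary from $L_2(V \times H)$ onto $L_2(\mathcal{P})$, which commutes with multiplication by functions of $s$. By b), the images under $\Theta$ of the three bracketed functions in \eqref{limit} are
$$U(w)\,\Theta F(s), \qquad \omega(t)\,\Theta F(t^{-1}s), \qquad \Delta_H(s)^{-1/2}\,\Theta F(s^{-1})^*.$$
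That is, they are $(U(w) \otimes 1)\Theta F$, $(\omega(t) \otimes \lambda_H(t))\Theta F$ and $(\Theta F)^*$. Put $R_j = P_j\Theta^{-1}$. The first two lines of \eqref{limit} intertwine left multiplication by unitaries, and hence also by their adjoints. The third line transfers these relations to right multiplication. Therefore $U(w) \otimes 1$ and $\omega(t) \otimes \lambda_H(t)$ have lifts in $\cL G$. They generate $\mathcal{P}$, so every element of $\mathcal{P}$ has a lift by Lemma \ref{lifts}.

Restricting $R_j$ to a corner of $\mathcal{P}$, we get an asymptotic embedding of $\Mat_n \otimes \cL H$ in $\cL G$ for every $n \le \dim \cS$. As $\cS$ is infinite dimensional when $V \neq 0$, the result follows from \eqref{matrixR}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
By restriction of scalars we may assume that $\K \neq \C$. Over the algebraic closure, a generic cocharacter of $\mathbf{S}$ gives an $H$-invariant decomposition $\fg = \fu^- \oplus \fh \oplus \fu^+$, where $\fu^\pm$ are the nilradicals of two opposite parabolic subalgebras with Levi factor $\fh$. The sum $\fm = \fu^- \oplus \fu^+$ is defined over $\K$, and it is nonzero if $\mathbf{S}$ is not central. Let $\gamma(s)$ be the determinant of $\Ad_s$ on $\fu^+$. Let $\ell_0$ be the $H$-invariant functional which equals $d\gamma$ on $\fh$ and vanishes on $\fm$.

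The form $\ell_0([\cdot,\cdot])$ is nondegenerate on $\fm$. Indeed, fix a maximal torus containing $\mathbf{S}$. A root vector $X_\alpha \in \fu^+$ pairs only with $X_{-\alpha}$, and with the usual normalization
$$\ell_0([X_\alpha,X_{-\alpha}]) = \sum_{\beta \in \mathrm{roots}(\fu^+)} \langle \beta,\alpha^\vee \rangle.$$
This is a positive integer, since the sum of the roots of $\fu^+$ vanishes on the simple coroots of $\fh$ and is positive on the other simple coroots.

Suppose that $\K$ is nonarchimedean. Then everything above is defined over $\K$, and we take $\ell = \ell_0$ and any sequence of nonzero $\eps_j \to 0$. The character $\exp(r) \mapsto \ee(\eps_j^{-2}r)$ of a fixed small open subgroup of $\K^\times$ extends to a unitary character of $\K^\times$. Composing with $\gamma$ gives a). The subspaces $\fu^\pm$ are invariant Lagrangians, so b) holds with the natural unitary representation of $H$ on $\cS = L_2(\fu^+)$.

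Suppose now that $\K=\R$. For $a,b \in \R$ put $\ell = a\re\ell_0 + b\im\ell_0$ on $\fg$. The Pfaffian of $\ell([\cdot,\cdot])$ on $\fm$ is a polynomial in $(a,b)$ which does not vanish at $(1,i)$. So it does not vanish at some point of $\Z^2$, which we fix. Then the stabilizer of $\ell$ in $\fg$ is $\fh$, and a) holds with
$$\eps_j = j^{-1/2} \quad \mbox{and} \quad \chi_j = |\gamma|^{ija}\big(\gamma/|\gamma|\big)^{jb}.$$
For b), write $V = V_1 \oplus V_2$, where $V_1$ is the sum of the nontrivial weight spaces of the split part of $\mathbf{S}$ and $V_2$ is its fixed space. This decomposition is $B$-orthogonal and $H$-invariant. The space $V_1$ is a sum of two invariant Lagrangians and is treated as before. On $V_2$, a generic element $X$ of the Lie algebra of the anisotropic part of $\mathbf{S}$ acts semisimply with nonzero imaginary eigenvalues. Then $X(-X^2)^{-1/2}$ is a complex structure which preserves $B$ and commutes with $H$. Thus $H$ acts on $V_2$ through a group $\mathrm{U}(r,r')$.

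A loop in $\mathrm{U}(r) \times \mathrm{U}(r')$ whose two determinants have winding numbers $l$ and $l'$ has class $\pm(l-l')$ in $\pi_1(\mathrm{Sp}(V_2)) = \Z$. Its full determinant has winding number $l+l'$, which has the same parity. Hence the metaplectic double cover of $\mathrm{U}(r,r')$ is the one on which $\det^{1/2}$ is defined. The Weil representation multiplied by $\det^{-1/2}$ descends to $\mathrm{U}(r,r')$, which proves b). In both cases Theorem \ref{coadjoint} applies.
\end{proof}

\begin{remark}
For $2 \le n<N$, the group $H = \SL_n(\K)$ is not transversally amenable in $G = \SL_N(\K)$. Sending $gH$ to the line spanned by the first $n$ coordinates of $ge_N$ defines, almost everywhere, an $H$-equivariant map to the projective space of $\K^n$. Almost invariant measures on $G/H$ would therefore produce an $H$-invariant probability measure on that space, and there is none. In particular, $G \notin [\mathrm{SAIN}]_H$.

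The SAIN condition is not necessary for discrete subgroups either. Let $\Gamma = \SL_n(\Z)$, with $n \ge 2$, act on the real Heisenberg group over $\R^n \oplus (\R^n)^*$, and let $G$ be the semidirect product. The same argument shows that $G \notin [\mathrm{SAIN}]_\Gamma$. Theorem \ref{coadjoint} applies to the product of $\Gamma$ with the center of the Heisenberg group, and then Theorem \ref{A} iii) gives \eqref{R} for $\Gamma \subset G$.
\end{remark}

\section{\bf A connected counterexample}

The lower bound below adapts to $\SL_2(\C)$ the mechanism found in \cite{GPPW} for radial phases on free groups. A phase translates the spherical spectrum, and this moves the point where the Plancherel density vanishes. The upper bound comes from a Euclidean multiplier theorem.

\begin{proof}[\bf Proof of Theorem \ref{C}]
Let $G = \C^2 \rtimes H$. We first describe $\cL G$. For $x \in \C^2 \setminus \{0\}$ choose $\sigma(x) \in \mathrm{SU}(2)\,\mathrm{diag}(|x|,|x|^{-1})$ with $\sigma(x)e_1 = x$. Let $n(z)$ be the upper unipotent matrix with entry $z \in \C$. For $f \in \mathcal{C}_c(G)$ put
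$$K_f(x,y,z) = \int_{\C^2} f\big(v,\sigma(x)n(z)\sigma(y)^{-1}\big)\,e^{i\re\det(v,x)}\,dv.$$
For fixed $x$, the Haar measure of $H$ in the coordinates $s = \sigma(x)n(z)\sigma(y)^{-1}$ is $dy\,dz$, and $y = s^{-1}x$. So, with suitable normalizations, $f \mapsto K_f$ extends to a unitary from $L_2(G)$ onto $L_2(\C^2 \times \C^2 \times \C)$. It satisfies $K_{f^*}(x,y,z) = \overline{K_f(y,x,-z)}$ and
$$K_{f_1*f_2}(x,y,z) = \iint K_{f_1}(x,x',z')\,K_{f_2}(x',y,z-z')\,dx'\,dz'.$$
This identifies $\cL G$ with $\cL\C \,\overline{\otimes}\, \mathcal{B}(L_2(\C^2))$, preserving the traces. After a Fourier transform in $z$, it identifies $L_p(\widehat{G})$ with $E = L_p(\C;S_p(L_2(\C^2)))$. A matrix computation gives
$$\big\| \sigma(x)n(z)\sigma(y)^{-1} \big\|^2 = |x|^2|y|^2\big( |z|^2+|x|^{-4}+|y|^{-4} \big).$$
Thus $T_m$ multiplies $K_f$ by
$$|x|^{2i}\,|y|^{2i}\,M\big(z,|x|^{-2},|y|^{-2}\big), \quad \mbox{where} \quad M(\xi) = |\xi|^{2i} \ \mbox{ on } \ \R^4.$$
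The first two factors are left and right multiplications by unitaries.

To treat the third factor, let $\alpha_u$ multiply kernels by $\exp(i\langle u,(z,|x|^{-2},|y|^{-2})\rangle)$, for $u \in \R^4$. This is a strongly continuous group of isometries of $E$, since $\alpha_u$ consists of a translation and two multiplications by unitaries. Let $M_l \to M$ be smooth truncations of $M$ to annuli, with uniform Mikhlin bounds, and write $M_l(\xi) = \int \phi_l(u)e^{i\langle u,\xi \rangle}du$. The space $E$ is UMD for $1<p<\infty$. By the vector-valued Mikhlin theorem \cite[Chapter 5]{HNVW}, convolution by $\phi_l$ is bounded on $L_p(\R^4;E)$ uniformly in $l$. By the transference principle \cite{CW}, the operators $\int \phi_l(u)\alpha_u\,du$ are uniformly bounded on $E$. They converge strongly on $L_2(\widehat{G})$ to multiplication by $M(z,|x|^{-2},|y|^{-2})$. Hence $T_m$ is bounded on $L_p(\widehat{G})$.

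We now show that $T_{m|_H}$ is unbounded for $p \neq 2$. Since $\|s^{-1}\| = \|s\|$, we may assume by duality that $p>2$. An $\mathrm{SU}(2)$-biinvariant function $f \in \mathcal{C}_c(H)$ is a function of the parameter $r \ge 0$ defined by $\|s\|^2 = 2\cosh r$. The spherical functions are $\sin(\tau r)/(\tau\sinh r)$, and the spherical Plancherel measure is a multiple of $\tau^2d\tau$, see \cite[Chapter IV]{Hel}. Therefore
$$\|\lambda(f)\|_p^p = c_p\int_0^\infty |I_f(\tau)|^p\,\tau^{2-p}\,d\tau, \qquad I_f(\tau) = \int_0^\infty f(r)\sinh(r)\sin(\tau r)\,dr.$$
Fix a nonzero $\beta \ge 0$ in $\mathcal{C}_c^\infty(1,2)$. For large $L$ take $f(r) = e^{-ir}\beta(r/L)/\sinh r$. Then
$$I_f(\tau) = \frac{L}{2i}\Big( \widehat{\beta}\big(L(1-\tau)\big) - \widehat{\beta}\big(L(1+\tau)\big) \Big), \qquad \widehat{\beta}(u) = \int \beta(r)e^{-iur}dr.$$
This is $O(\tau)$ for $\tau \le \frac12$ and $O(L(1+L|1-\tau|)^{-1})$ for $\tau \ge \frac12$. Hence $\|\lambda(f)\|_p^p \lesssim L^{p-1}$. On the other hand,
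$$m(r)f(r)\sinh r = (1+e^{-2r})^i\beta(r/L).$$
If $1 \le L\tau \le \frac32$ and $L \le r \le 2L$, then $\sin(\tau r) \ge \sin 3>0$. So $|I_{mf}(\tau)| \gtrsim L$ for these $\tau$, and $\|\lambda(mf)\|_p^p \gtrsim L^{2p-3}$. The ratio of the two bounds is $L^{p-2}$, which is unbounded. This proves i).

For ii), write $\mathrm{Heis} = \C^2 \times Z$ with $Z=\C$ and Lie bracket $[v,w] = \det(v,w)$. Both quotients are $\C^2$, on which $H$ acts linearly and $Z$ acts trivially. Taking the product with the abelian group $Z$ does not change the multiplier norm of $m$ or of $m|_H$, by Fubini's theorem. So the restriction property fails in $(\C^2 \rtimes H) \times Z$. In $\mathrm{Heis} \rtimes H$, viewed as a real group, let $\ell$ be the real part of the central coordinate. It is fixed by $H \times Z$, and $B(v,w) = \re\det(v,w)$ is nondegenerate on $\C^2$. Condition a) of Theorem \ref{coadjoint} holds with $\eps_j = j^{-1/2}$ and $\chi_j(s,z) = e^{ij\re z}$. Condition b) holds because $\SL_2(\C)$ is simply connected, so that its action lifts to the metaplectic group. This completes the proof.
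\end{proof}

\end{document}
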